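\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{framed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\xstar}{x^{\star}}
\newcommand{\ustar}{u^{\star}}
\newcommand{\locate}{\mathsf{locate}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Near-Optimal Algorithms for Certifying Non-Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Gupta and Manoj \cite{GM22} showed that if $f\colon\B^n\to\B$ is monotone and has certificate complexity $k$, then $O(k\log n)$ queries to $f$ suffice to find a size-$k$ certificate for any given input. We remove the monotonicity hypothesis and show that the price is an additive term independent of $n$. If $f$ is monotone in all but $r$ unknown coordinates, then for each fixed $r$ our randomized algorithm makes $O(k\log n+k^r)$ queries, which is optimal. We determine the additive term up to an absolute constant for all $r\le k/3$, and up to a factor polynomial in $k$ for every $r$.

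In particular, an arbitrary function with an arbitrary range can be certified with $O(k\log n+k^24^k)$ queries, and $\Omega(k\log n+4^k/\sqrt k)$ queries are necessary. Up to the polynomial factor, this settles the question on general functions left open in \cite{GM22}. It also shows that the previously stated upper bound of $O(2^kk\log n)$ cannot hold. Finally, we prove that the factor $2$ lost by \cite{GM22} on real-valued monotone functions cannot be reduced without exponentially many queries.
\end{abstract}

\section{Introduction}

How many times must we evaluate a black box before we can explain one of its answers? One of the simplest explanations for the value $f(\xstar)$ is a short list of bits of $\xstar$ that force this value on their own. Such lists are called certificates in complexity theory and sufficient reasons in explainable machine learning.

\begin{definition}[Certificate, certificate complexity]
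Let $f\colon\B^n\to\D$ for some set $\D$. A set $S\subseteq[n]$ is a \emph{certificate} for $f$ at $x$ if $f$ is constant on the inputs that agree with $x$ on $S$. It is a \emph{size-$k$} certificate if $|S|\le k$. The \emph{certificate complexity} $C(f)$ is the least $k$ such that every input has a size-$k$ certificate.
\end{definition}

Blanc, Koch, Lange, and Tan \cite{BKLT22} introduced the following search problem.

\begin{problem*}
We are given an integer $k\ge1$, an input $\xstar$, and query access to a function $f$ with $C(f)\le k$. Find a size-$k$ certificate for $f$ at $\xstar$.
\end{problem*}

For monotone Boolean $f$, the main theorem of Gupta and Manoj \cite{GM22} solves this problem with $O(k\log n)$ queries, matching a lower bound from \cite{BKLT22}. What remains to be improved is the hypothesis. Their algorithm finds a minimal certificate, and for monotone functions every minimal certificate has size at most $C(f)$. Without monotonicity, minimal certificates can be exponentially larger than $C(f)$ \cite{BKLST23}. We measure the failure of monotonicity by counting the coordinates responsible for it.

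\begin{definition}[Exceptional coordinates]
A coordinate $i$ is \emph{exceptional} for $f\colon\B^n\to\B$ if there is an input at which changing bit $i$ from $0$ to $1$ changes $f$ from $1$ to $0$. We write $R(f)$ for the set of exceptional coordinates.
\end{definition}

The monotone functions are those with $R(f)=\emptyset$, and every function has $|R(f)|\le n$. Our algorithm is told an upper bound $r$ on $|R(f)|$, but not which coordinates are exceptional.

\subsection{Our Results}

The cost of $r$ exceptional coordinates is governed by the quantity
\[
B(k,r)\coloneqq
\begin{cases}
\left(\frac kr\right)^{r}\left(\frac k{k-r}\right)^{k-r} & 0\le r\le k/2,\\
2^k & k/2<r\le k,\\
2^r & k<r\le 2k,\\
4^k & r>2k,
\end{cases}
\]
where $B(k,0)=1$. For $1\le r\le k/2$ we have $(k/r)^r\le B(k,r)\le(ek/r)^r$. Our main result is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that is given $k$, $r$, an input $\xstar$, and query access to $f\colon\B^n\to\B$ with $C(f)\le k$ and $|R(f)|\le r$, and that outputs a size-$k$ certificate for $f$ at $\xstar$ with probability at least $2/3$. The number of queries is
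\[
O\big(k\log n+B(k,r)\big)\ \text{ if } r\le k/3,
\qquad\text{and}\qquad
O\big(k\log n+k^2B(k,r)\big)\ \text{ for every } r.
\]
For $r=0$, the algorithm is deterministic, always succeeds, and does not need to know $k$.
\end{theorem}

Here and below, the implied constants are absolute. The case $r=0$ is the theorem of \cite{GM22}. The same $O(k\log n)$ bound therefore survives one exceptional coordinate, and it survives any $r$ of them once $n$ is large enough in terms of $k$. Theorem~\ref{thm:lower} shows that all four regimes in the definition of $B$ are real.

\begin{theorem}\label{thm:lower}
Let $k\ge5$, $r\ge0$, and $n\ge10k^2$. Every randomized algorithm that solves the problem in Theorem~\ref{thm:main} with probability at least $2/3$ makes
\[
\Omega\big(k\log n+B(k,r)\big)\ \text{ queries if } r\le k,
\qquad\text{and}\qquad
\Omega\big(k\log n+B(k,r)/\sqrt k\big)\ \text{ queries for every } r.
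\]
\end{theorem}

Thus, for these $k$ and $n$, the query complexity is $\Theta(k\log n+B(k,r))$ whenever $r\le k/3$. For larger $r$, a gap of at most $k^{5/2}$ remains in the additive term, and we do not close it.

The last regime of Theorem~\ref{thm:main} needs no assumption on the range of $f$. It therefore applies to real-valued functions, for which \cite{GM22} assume monotonicity and obtain certificates of size $2k$.

\begin{theorem}\label{thm:general}
Let $\D$ be any set. Given $k$, an input $\xstar$, and query access to $f\colon\B^n\to\D$ with $C(f)\le k$, a randomized algorithm can find a size-$k$ certificate for $f$ at $\xstar$ with probability at least $2/3$ using $O(k\log n+k^24^k)$ queries.
\end{theorem}

One might hope that monotonicity would still help when the range is larger. We show that, with only three output values, finding a size-$k$ certificate for a monotone function is essentially as hard as the general problem. Even improving the factor $2$ is exponentially hard.

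\begin{theorem}\label{thm:three}
Let $k\ge5$ and $n\ge2k$. Consider randomized algorithms that succeed with probability at least $2/3$ on every monotone $f\colon\B^n\to\{0,1,2\}$ with $C(f)\le k$.
\begin{enumerate}
\item[(a)] Finding a size-$k$ certificate requires $\frac23\binom{2k-8}{k-4}-1=\Omega(4^k/\sqrt k)$ queries. The same bound holds for arbitrary Boolean functions with $C(f)\le k$.
\item[(b)] For every integer $1\le d<k/2$, finding a certificate of size less than $2k-2d$ requires $\frac23e^{d^2/k}-1$ queries.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

The closest work is that of \cite{BKLT22} and \cite{GM22}. For monotone functions, a local search going back to Valiant and Angluin \cite{Val84,Ang88} uses $n$ queries. This was improved to $O(k^8\log n)$ in \cite{BKLT22} and to $O(k\log n)$ in \cite{GM22}. Binary-search methods for finding a minimal set that satisfies a monotone predicate also appear in constraint solving \cite{Jun04,HLSB06,MJB13}, and some of them give $O(k\log(2n/k))$. Theorem~\ref{thm:main} holds in this sharper form too (Remark~\ref{rem:doubling}). The authors of \cite{BKLT22} ask for further natural classes of functions that can be certified efficiently. The functions with a bounded number of exceptional coordinates are such a class.

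For arbitrary Boolean functions, \cite{BKLT22} prove a lower bound of $\Omega(2^k+k\log n)$ queries and state that $O(2^kk\log n)$ uniformly random examples suffice (Table~1 of the arXiv version). Both bounds are quoted in \cite{GM22}, where the gap between them is left as an open direction. Theorem~\ref{thm:three}(a) with $n=2k$ contradicts the stated upper bound: the correct base of the exponential is $4$. The main theorems of those papers are not affected.

Blanc, Koch, Lange, Strassle, and Tan \cite{BKLST23} certify general functions in a different model. They are given a circuit and an $\mathsf{NP}$ oracle, and they find certificates of size $O(k^5)$.

We use several ideas from earlier work. The first step of each round of our algorithm is the algorithm of \cite{GM22}, and the hard instances in Section~\ref{sec:hidden} are built on their threshold function with one hidden point. Isolating a relevant coordinate by bisection is standard in learning theory \cite{BHL95}. Hashing the coordinates and decoding afterwards follows Bshouty and Haddad-Zaknoon \cite{BH19}, and the bound on the number of relevant coordinates follows Simon \cite{Sim83}.

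\section{Preliminaries}

\paragraph{Notation} We use the following conventions.
\begin{itemize}
\item We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$ and $k\le n$. Logarithms are in base $2$. The only resource we count is the worst-case number of queries.
\item The indicator vector of a set $S$ is $x_S$. For an input $x$, we write $S_x$ for its set of ones, $|x|$ for $|S_x|$, $x|_S$ for its restriction to $S$, and $x^{\oplus i}$ for $x$ with bit $i$ flipped. Inputs are ordered coordinatewise.
\item If $f(x)\ne f(x^{\oplus i})$, then $i$ is \emph{sensitive} at $x$, and $x$ is a \emph{witness} for $i$. A coordinate that has a witness is \emph{relevant}.
\item For integers $a\ge0$ and $b\ge1$, we let $E(a,b)\coloneqq1/\max_{0\le p\le1}p^a(1-p)^b$. The maximum is attained at $p=a/(a+b)$. Hence $B(k,r)=E(r,k-r)$ for $r\le k/2$.
\end{itemize}

A coordinate that is sensitive at $x$ belongs to every certificate at $x$. Consequently, at most $C(f)$ coordinates are sensitive at any input. We record two standard lemmas with their proofs.

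\begin{lemma}[The procedure $\locate$]\label{lem:locate}
Given inputs $u,v$ and their values $f(u)\ne f(v)$, we can use $\lceil\log n\rceil$ queries to find a coordinate $i$ with $u_i\ne v_i$ together with a witness for $i$. If $u\le v$, $f(u)=1$, and $f(v)=0$, then this coordinate is exceptional.
\end{lemma}
\begin{proof}
Consider the path from $u$ to $v$ that flips the differing bits one at a time. Bisect it, always keeping a segment whose first point has value $f(u)$ and whose last point does not. We end with a single edge, and we return its direction and an endpoint. If $u\le v$, every step of the path changes a bit from $0$ to $1$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:junta}
If $f\colon\B^n\to\D$ has $C(f)\le k$, then $f$ has at most $k4^{k-1}$ relevant coordinates.
\end{lemma}
\begin{proof}
Let $x$ be a witness for $i$, and let $T$ and $T'$ be size-$k$ certificates at $x$ and $x^{\oplus i}$. Both contain $i$. Every input that agrees with $x$ on the at most $2k-2$ coordinates of $(T\cup T')\setminus\{i\}$ is also a witness for $i$. So each relevant coordinate is sensitive at a uniformly random input with probability at least $4^{-(k-1)}$. These probabilities sum to at most $k$.
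\end{proof}

\section{Our Algorithm to Certify a Function with Exceptional Coordinates}\label{sec:main}

In this section we prove Theorem~\ref{thm:main} for $r\le2k$. The case $r>2k$ follows from Theorem~\ref{thm:general}, which we prove in Section~\ref{sec:general}.

We assume that $f(\xstar)=1$. Otherwise, we work with the function $x\mapsto1-f(1^n-x)$ and the input $1^n-\xstar$, which have the same certificates, certificate complexity, and exceptional coordinates.

\subsection{Overview of Our Algorithm}

We maintain a set $K$ of coordinates that have been shown to be exceptional. In each round we act as if there were no others.
\begin{enumerate}
\item We freeze $K$ to its values in $\xstar$ and run the algorithm of \cite{GM22} on the remaining coordinates, obtaining a set $A$.
\item We try all settings of $K$, with the other coordinates equal to $1$ on $A$ and $0$ elsewhere, to see which part $J$ of $K$ is needed.
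\item We test the candidate $A\cup J$ on random inputs.
\end{enumerate}

Two observations make this work. First, the candidate has size at most $k$ even if our assumption about $K$ is wrong, because we can compare it with the best certificate of a suitable input other than $\xstar$. Second, every way in which a round can visibly fail exhibits two comparable inputs that violate monotonicity outside $K$, and so yields a new exceptional coordinate. There are thus at most $r+1$ rounds.

The test uses biased inputs, and the bias is lowered as exceptional coordinates are found. For $r\le k/3$ this makes the costs of the tests decay geometrically. Finally, to avoid paying $k\log n$ in every round, we first hash the coordinates into $2^{O(k)}$ classes.

\subsection{Formal Description of Our Algorithm}

For $0\le j\le r$, we define a bias $p_j$ and a budget $b_j$ by
\[
(p_j,\,b_j)\coloneqq
\begin{cases}
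\left(\frac{r-j}{k-j},\ 2^jE(r-j,k-r)\right) & \text{if } r\le k/2,\\[2pt]
\left(\frac12,\ 2^k\right) & \text{if } k/2<r\le2k.
\end{cases}
\]
Given the current set $K$, a string $u\in\B^K$, and a set $A\subseteq[n]\setminus K$, let $\langle u,A\rangle$ be the input that equals $u$ on $K$, equals $1$ on $A$, and equals $0$ elsewhere. We abbreviate $\varphi(A)\coloneqq f(\langle\xstar|_K,A\rangle)$.

\begin{framed}
\begin{center}\textbf{Algorithm 1: Certifying a Function with at Most $r$ Exceptional Coordinates}\end{center}
\noindent\textbf{Input:} $k$, $r$, query access to $f$, and $\xstar$ with $f(\xstar)=1$.

\smallskip\noindent Set $K\gets\emptyset$ and repeat the following round, in which $j$ denotes $|K|$.
\begin{enumerate}
\item \textbf{Shrink.} Set $A\gets\emptyset$ and $L\gets S_{\xstar}\setminus K$. While $\varphi(A)=0$ and $|A|\le k$:
\begin{enumerate}
\item By bisection, find $s\in L$ such that the set $Z_s\coloneqq A\cup\{i\in L:i<s\}$ satisfies $\varphi(Z_s)=0$ and $\varphi(Z_s\cup\{s\})=1$.
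\item Set $A\gets A\cup\{s\}$ and $L\gets\{i\in L:i<s\}$.
\end{enumerate}
After the loop, set $Y\gets A$ if $\varphi(A)=1$, and $Y\gets A\cup L$ otherwise.

\item \textbf{Check.} Query $\varphi(Y\setminus\{s\})$ for every $s\in A$. If one of these values is $1$, run $\locate$ on $\langle\xstar|_K,Y\setminus\{s\}\rangle$ and $\langle\xstar|_K,Z_s\rangle$ for that $s$, add the result to $K$, and start a new round.

\item \textbf{Complete.} Query $f(\langle u,A\rangle)$ for every $u\in\B^K$. Let $J$ be a smallest subset of $K$ such that $f(\langle u,A\rangle)=1$ whenever $u$ agrees with $\xstar$ on $J$. Set $S\gets A\cup J$.

\item \textbf{Test.} If $j=r$, \textbf{output} $S$. Otherwise, query $\lceil(j+3)b_j\rceil$ independent random inputs $z$. Each $z$ agrees with $\xstar$ on $S$, and its other bits are independent: a bit in $K$ is $1$ with probability $1/2$, and a bit outside $K$ is $1$ with probability $p_j$.

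If all answers are $1$, \textbf{output} $S$. If some $z$ has $f(z)=0$, run $\locate$ on $\langle z|_K,A\rangle$ and $z$, add the result to $K$, and start a new round.
\end{enumerate}
\end{framed}

\subsection{Analysis}

\begin{theorem}\label{thm:alg1}
Suppose $C(f)\le k$ and $|R(f)|\le r\le2k$. Algorithm~1 outputs a set $S$ with $|S|\le k$ and finds a witness for each element of $S$. With probability at least $9/10$, the set $S$ is a certificate at $\xstar$. The algorithm makes $O((r+1)k\log n+W)$ queries, where $W=B(k,r)$ if $r\le k/3$ and $W=k^2B(k,r)$ otherwise.
\end{theorem}

The proof consists of the next five lemmas.

\begin{lemma}\label{lem:shrink}
The search in Step~1(a) always succeeds, using at most $\lceil\log n\rceil$ queries. At the end of Step~1, we have $\varphi(Y)=1$, $A\subseteq Y$, and $Y\setminus\{s\}\subseteq Z_s$ for every $s\in A$.
\end{lemma}
\begin{proof}
We claim that $\varphi(A\cup L)=1$ throughout the loop. Initially this says $f(\xstar)=1$. Inside the loop $\varphi(A)=0$, so adding the elements of $L$ to $A$ in increasing order gives a chain that starts at value $0$ and ends at value $1$. Bisection finds two consecutive sets in this chain with values $0$ and $1$, whether or not $\varphi$ is monotone. After Step~1(b), we have $A\cup L=Z_s\cup\{s\}$, which restores the claim. From then on, $A\cup L$ only shrinks, and $Y$ is contained in its final value. Hence $Y\subseteq Z_s\cup\{s\}$.
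\end{proof}

\begin{lemma}\label{lem:size}
If a round reaches Step~3, then $J$ exists, $|S|\le k$, and every element of $A$ is sensitive at $y\coloneqq\langle\xstar|_K,A\rangle$.
\end{lemma}
\begin{proof}
Since Step~2 did not end the round, every $s\in A$ is sensitive at $\langle\xstar|_K,Y\rangle$. So $|A|\le C(f)\le k$. The loop must therefore have stopped because $\varphi(A)=1$, and $Y=A$. This proves the last claim.

Let $T$ be a size-$k$ certificate at $y$. Then $A\subseteq T$. If $u$ agrees with $\xstar$ on $T\cap K$, then $\langle u,A\rangle$ agrees with $y$ on $T$, so $f(\langle u,A\rangle)=1$. Thus $T\cap K$ is a valid choice for $J$. As $A$ and $K$ are disjoint, $|S|\le|A|+|T\cap K|\le|T|\le k$.
\end{proof}

\begin{lemma}\label{lem:progress}
Each call to $\locate$ returns an element of $R(f)\setminus K$, so there are at most $r+1$ rounds. If a round with $j=r$ takes place, it outputs a certificate.
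\end{lemma}
\begin{proof}
In both Step~2 and Step~4, we call $\locate$ on inputs $u\le v$ that agree on $K$ and satisfy $f(u)=1$ and $f(v)=0$. For Step~2, this follows from Lemma~\ref{lem:shrink}. For Step~4, let $z$ be any input that agrees with $\xstar$ on $S$ and has $f(z)=0$. Then $z$ is $1$ on $A$, so $\langle z|_K,A\rangle\le z$. Also $z$ agrees with $\xstar$ on $J$, so $f(\langle z|_K,A\rangle)=1$. Lemma~\ref{lem:locate} now gives the first claim.

If $j=r$, then $K=R(f)$. So Step~2 cannot end the round, and no input $z$ as above can exist. The latter statement says that $S$ is a certificate.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose a round with $j<r$ reaches Step~4 and $S$ is not a certificate at $\xstar$. Then each sampled input $z$ has $f(z)=0$ with probability at least $1/b_j$.
\end{lemma}
\begin{proof}
Choose $v$ that agrees with $\xstar$ on $S$ and has $f(v)=0$, and let $T$ be a size-$k$ certificate at $v$. Lowering a non-exceptional bit cannot change $f$ from $0$ to $1$. So we may delete from $T$ every non-exceptional coordinate at which $v$ is $1$, and $T$ remains a certificate. It suffices to bound the probability that $z$ agrees with $v$ on $T\setminus S$, since agreement on $S$ is automatic.

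If $r>k/2$, the free bits of $z$ are uniform, and this probability is at least $2^{-k}=1/b_j$.

Now let $r\le k/2$, and write $p=p_j\le1/2$. Suppose $T\setminus S$ has $a$ coordinates in $K$, and that $v$ has $c$ ones and $d$ zeros on the rest of $T\setminus S$. Then $a\le j$ and $a+c+d\le k$. Moreover, $c\le r-j$, because these $c$ coordinates lie in $R(f)\setminus K$. The probability in question is
\begin{align*}
2^{-a}p^c(1-p)^d
&\ge(1-p)^k\left(\frac1{2(1-p)}\right)^{a}\left(\frac p{1-p}\right)^{c}\\
&\ge(1-p)^k\left(\frac1{2(1-p)}\right)^{j}\left(\frac p{1-p}\right)^{r-j}
=2^{-j}p^{r-j}(1-p)^{k-r}=\frac1{b_j}.
\end{align*}
The second inequality holds because both fractions are at most $1$. The last equality holds because $p_j$ is the maximizer in the definition of $E(r-j,k-r)$.
\end{proof}

\begin{lemma}\label{lem:count}
Algorithm~1 makes $O((r+1)k\log n+W)$ queries.
\end{lemma}
\begin{proof}
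The loop in Step~1 runs at most $k+1$ times. Hence Steps~1 and~2 and the call to $\locate$ cost $O(k\log n)$ per round. Steps~3 and~4 cost $O\big(2^r+\sum_{j<r}(j+3)b_j\big)$ over all rounds.

Let $r\le k/2$ and $j<r$. Evaluating at $p=p_j$ in the definition of $E(r-j-1,k-r)$ shows that $E(r-j-1,k-r)\le p_jE(r-j,k-r)$. Therefore
\[
b_{j+1}\le2p_jb_j\le\frac{2r}k\,b_j,\qquad b_0=B(k,r),\qquad b_r=2^r.
\]
In particular, $2^r$ and all the $b_j$ are at most $B(k,r)$. This is also true for $k/2<r\le2k$, directly from the definitions. So the cost of Steps~3 and~4 is always $O(k^2B(k,r))$. If $r\le k/3$, then $b_j\le(2/3)^jB(k,r)$, and the cost is $O(B(k,r))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg1}]
Lemmas~\ref{lem:size} and~\ref{lem:count} give the size and query bounds. Lemma~\ref{lem:size} provides a witness for each element of $A$, and $\locate$ provided one for each element of $K$. Each value of $j$ occurs in at most one round. By Lemmas~\ref{lem:progress} and~\ref{lem:test}, the output fails to be a certificate with probability at most $\sum_{j\ge0}e^{-(j+3)}<1/10$.
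\end{proof}

\subsection{Paying for the Dimension Only Once}

The next lemma adapts the projection technique of \cite{BH19}. We arrange for $\xstar$ to survive the projection, and we decode only the coordinates in the certificate rather than all the relevant ones.

\begin{lemma}\label{lem:hash}
Let $\mathcal F$ be the class of $\D$-valued functions with $C(f)\le k$, or the class of Boolean functions with $C(f)\le k$ and $|R(f)|\le r$. Suppose an algorithm for functions in $\mathcal F$ on $N\coloneqq2k^216^k$ bits makes $Q$ queries and, with probability at least $9/10$, outputs a size-$k$ certificate and a witness for each of its elements. Then for functions in $\mathcal F$ on $n$ bits, $Q+O(k\log n)$ queries suffice to find a size-$k$ certificate with probability at least $2/3$.
\end{lemma}
\begin{proof}
Let $m=k^216^k$, and index the $N$ new coordinates by $[m]\times\B$. Choose $h\colon[n]\to[m]$ uniformly at random, and set $\pi(i)=(h(i),\xstar_i)$. For $u\in\B^N$, let $u\circ\pi$ be the input whose $i$th bit is $u_{\pi(i)}$. Define
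\[
g(u)\coloneqq f(u\circ\pi),\qquad \ustar_{(a,b)}\coloneqq b,
\]
so that $\ustar\circ\pi=\xstar$. If $T$ is a certificate for $f$ at $u\circ\pi$, then $\pi(T)$ is a certificate for $g$ at $u$. In the Boolean case, raising bit $\ell$ of $u$ raises exactly the bits of $u\circ\pi$ in $\pi^{-1}(\ell)$, so $R(g)\subseteq\pi(R(f))$. Hence $g\in\mathcal F$ for every choice of $h$.

Run the given algorithm on $g$ and $\ustar$, obtaining a set $S'$ and witnesses. We give up if $|S'|>k$ or if a witness is invalid, which takes $2k$ queries to check. For each $\ell\in S'$ with witness $u$, run $\locate$ on $u\circ\pi$ and $u^{\oplus\ell}\circ\pi$. This returns a coordinate $i_\ell\in\pi^{-1}(\ell)$ that is relevant for $f$. Output $S=\{i_\ell:\ell\in S'\}$.

Let $V$ be the set of relevant coordinates of $f$. By Lemma~\ref{lem:junta}, $\pi$ fails to be injective on $V$ with probability at most $|V|^2/(2m)\le1/32$. Suppose that $\pi$ is injective on $V$ and that the given algorithm succeeds. Both hold with probability more than $2/3$. Let $y$ agree with $\xstar$ on $S$. By injectivity, there is a $u$ with $u_{\pi(i)}=y_i$ for all $i\in V$, and then $f(y)=g(u)$. For each $\ell\in S'$, we have $u_\ell=y_{i_\ell}=\xstar_{i_\ell}=\ustar_\ell$. Hence $g(u)=g(\ustar)=f(\xstar)$, and $S$ is a certificate.
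\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r\le2k$]
If $r\le1$, we run Algorithm~1 directly. When $r=0$, it has one round and uses no randomness, and Lemma~\ref{lem:progress} shows that it is always correct. The proof of Lemma~\ref{lem:size} then gives $|A|\le C(f)$ for any $k\ge C(f)$, so the condition $|A|\le k$ can be dropped from the loop.

If $2\le r\le2k$, we combine Theorem~\ref{thm:alg1} with Lemma~\ref{lem:hash}. Since $\log N=O(k)$, this uses $O(k\log n+(r+1)k^2+W)$ queries. It remains to check that $(r+1)k^2=O(B(k,r))$. For $r\le k/2$, we have $B(k,r)\ge(k/r)^22^{r-2}$, and hence
\[
(r+1)k^2\le(r+1)r^22^{2-r}B(k,r)=O(B(k,r)).
\]
For $k/2<r\le2k$, we have $(r+1)k^2=O(k^3)$ and $B(k,r)\ge2^k$.
\end{proof}

\begin{remark}\label{rem:doubling}
The term $k\log n$ in Theorem~\ref{thm:main} can be replaced by $k\log(2n/k)$. For $r\ge2$, the difference is absorbed by $B(k,r)$. For $r\le1$, we use a doubling search in Step~1(a), as in \cite{MJB13}: delete the largest $1,2,4,\dots$ elements of $L$ until $\varphi$ becomes $0$, and only then bisect. An iteration that removes $\delta$ elements from $L$ now costs $O(\log(2\delta))$. There are at most $k+1$ iterations, and their values of $\delta$ sum to at most $n$. By concavity, a round costs $O(k\log(2n/k))$.
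\end{remark}

\section{Extension to Arbitrary Functions and Ranges}\label{sec:general}

We now prove Theorem~\ref{thm:general}, which also completes the proof of Theorem~\ref{thm:main}.

\subsection{Our Algorithm}

As in \cite{BKLT22}, we use uniformly random examples. We then apply Lemma~\ref{lem:hash} to make their number independent of $n$.

\begin{definition}[Refutation]
An input $z$ \emph{refutes} a set $S$ if $z|_S=\xstar|_S$ and $f(z)\ne f(\xstar)$.
\end{definition}

\begin{framed}
\begin{center}\textbf{Algorithm 2: Certifying an Arbitrary Function}\end{center}
\begin{enumerate}
\item \textbf{Input:} $k$, $\xstar$, and query access to $f\colon\B^n\to\D$.
\item Query $\xstar$ and $M\coloneqq\lceil4^k(k\ln(n+1)+3)\rceil$ independent uniformly random inputs.
\item \textbf{Output:} a smallest set $S$ that none of these inputs refutes.
\end{enumerate}
\end{framed}

\subsection{Analysis}

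\begin{lemma}\label{lem:alg2}
If $C(f)\le k$, then with probability at least $9/10$, Algorithm~2 outputs a size-$k$ certificate, and its samples provide a witness for each element of this certificate.
\end{lemma}
\begin{proof}
A certificate is never refuted, so the output has size at most $k$. Fix a set $S$ with $|S|\le k$ that is not a certificate. Let $v$ refute $S$, and let $T$ be a size-$k$ certificate at $v$. Every input that agrees with $v$ on $S\cup T$ also refutes $S$. A uniformly random input does so with probability at least $2^{-|S\cup T|}\ge4^{-k}$. There are at most $(n+1)^k$ choices of $S$, so all of them are refuted except with probability
\[
(n+1)^k(1-4^{-k})^M\le e^{-3}<1/10.
\]

Now suppose the output $S$ is a certificate, and let $i\in S$. By minimality, some sample $z$ refutes $S\setminus\{i\}$. Since $z$ does not refute $S$, we have $z_i\ne\xstar_i$. Then $z^{\oplus i}$ agrees with $\xstar$ on $S$, so $f(z^{\oplus i})=f(\xstar)\ne f(z)$. Thus $z$ is a witness for $i$.
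\end{proof}

On $N=2k^216^k$ bits, Algorithm~2 makes $O(k^24^k)$ queries. Theorem~\ref{thm:general} therefore follows from Lemmas~\ref{lem:alg2} and~\ref{lem:hash}.

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:three}. Hard instances on fewer than $n$ bits are padded with irrelevant coordinates. All the bounds other than $\Omega(k\log n)$ come from the following standard argument.

\begin{lemma}\label{lem:hide}
Fix an input $\xstar$ and a function $f_0$, and let $f$ be a random function on the same domain. Suppose that $\Pr[f(y)\ne f_0(y)]\le\alpha$ for every input $y$. Suppose also that every set of size at most $\ell$ is a certificate for $f$ at $\xstar$ with probability at most $\beta$. Then an algorithm that makes at most $q$ queries finds a size-$\ell$ certificate for $f$ at $\xstar$ with probability at most $q\alpha+\beta$.
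\end{lemma}
\begin{proof}
Fix the coins of the algorithm and run it on $f_0$ for at most $q$ queries. This determines a list of queries and at most one output, neither of which depends on $f$. The run on $f$ is identical unless $f$ differs from $f_0$ on one of these queries. A union bound gives the claim.
\end{proof}

\subsection{Hiding the Only Short Certificate}\label{sec:hidden}

Gupta and Manoj \cite{GM22} show that a certificate of size $C(f,\xstar)$, the minimum size at $\xstar$, is hard to find. They take a threshold function and add one hidden point to its middle layer. That construction is not hard for our problem: its certificate complexity is $t+1$ when the hidden certificate has size $t$, and certificates of size $t+1$ are easy to find. We add a gadget that costs four coordinates at $\xstar$ and at most three at every other input with the same value. This makes the hidden certificate the only one that fits the budget.

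\begin{definition}[$F_P$ and $f_P$]
Let $1\le t\le k-4$, and partition $[2t]$ into two sets $U_1,U_2$ of size $t$. An input consists of $x\in\B^{2t}$, $z=(z_{11},z_{12},z_{21},z_{22})\in\B^4$, and $w\in\B^{k-t-4}$. For $P\subseteq[2t]$ with $|P|=t$ and for $j\in\{1,2\}$, define
\begin{align*}
g_P&\coloneqq\ind{w\text{ is all ones}}\cdot\ind{|x|>t\text{ or }x=x_P},\\
h_j&\coloneqq\ind{U_j\subseteq S_x}\cdot(z_{j1}\vee z_{j2}),\\
F_P&\coloneqq g_P\cdot\big(1+(h_1\vee h_2)\big),\\
f_P&\coloneqq\ind{F_P=1}.
\end{align*}
The input $\xstar$ has $x$ and $w$ all ones and $z$ all zeros.
\end{definition}

The functions $g_P,h_1,h_2$ are monotone, so $F_P$ is monotone with values in $\{0,1,2\}$. Since $F_P(\xstar)=1$, the functions $F_P$ and $f_P$ have the same certificates at $\xstar$. No coordinate of $w$ is exceptional for $f_P$, so $|R(f_P)|\le2t+4$.

\begin{lemma}\label{lem:cfp}
We have $C(f_P)\le C(F_P)\le k$.
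\end{lemma}
\begin{proof}
The first inequality holds because $f_P$ is a function of $F_P$. For the second, we consider four kinds of input.
\begin{itemize}
\item \emph{$F_P=0$.} If $w$ has a zero, fix it. Otherwise, if $|x|<t$, fix $t+1$ zeros of $x$. In the remaining case $|x|=t$ and $x\ne x_P$, and we fix the $t$ zeros of $x$. Each choice forces $g_P=0$ using at most $t+1\le k$ coordinates.
\item \emph{$F_P=2$.} Choose $j$ with $h_j=1$. Fix $w$, the set $U_j$, and one of $z_{j1},z_{j2}$ that equals $1$. If $|x|>t$, also fix a one of $x$ outside $U_j$; if $|x|=t$, then $U_j=P$ and nothing more is needed. This forces $g_P=h_j=1$ using at most $k-2$ coordinates.
\item \emph{$F_P=1$ and $x$ has a zero.} We force $g_P=1$ with $w$ and at most $t+1$ ones of $x$, which is at most $k-3$ coordinates. For each $j$, we force $h_j=0$ with a zero of $x$ in $U_j$ if there is one, and with $z_{j1}=z_{j2}=0$ otherwise. At least one $U_j$ contains a zero, so this adds at most $3$ coordinates.
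\item \emph{$F_P=1$ and $x$ is all ones.} The input is then $\xstar$. Fix $P$, $z$, and $w$, which is exactly $k$ coordinates.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:unique}
The only size-$k$ certificate at $\xstar$ consists of $P$ and the coordinates of $z$ and $w$.
\end{lemma}
\begin{proof}
Flipping a bit of $z$ at $\xstar$ changes $F_P$ to $2$, and flipping a bit of $w$ changes it to $0$. So a size-$k$ certificate consists of these $k-t$ coordinates and a set $X\subseteq[2t]$ with $|X|\le t$. Replacing the first block of $\xstar$ by $x_X$ must keep $g_P=1$. This forces $X=P$.
\end{proof}

\begin{lemma}\label{lem:middle}
An algorithm that finds a size-$k$ certificate at $\xstar$ with probability at least $2/3$ for every $F_P$, or for every $f_P$, makes at least $\frac23\binom{2t}t-1$ queries.
\end{lemma}
\begin{proof}
Choose $P$ uniformly at random. Let $f_0$ be the function obtained by deleting the alternative ``$x=x_P$'' from the definition of $g_P$. The random function differs from $f_0$ only at inputs with $x=x_P$. By Lemma~\ref{lem:unique}, we can apply Lemma~\ref{lem:hide} with $\alpha=\beta=1/\binom{2t}t$.
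\end{proof}

Taking $t=k-4$, which uses $2k-4$ bits, proves Theorem~\ref{thm:three}(a).

\subsection{The Cost of Exceptional Coordinates}

We treat $r\le k$ with a single hidden subcube.

\begin{lemma}\label{lem:needle}
Let $1\le s\le k/2$ and $n\ge10k^2$. Finding a size-$k$ certificate with probability at least $2/3$ for all functions with $C(f)\le k$ and $|R(f)|\le s$ requires $\frac12E(s,k-s)$ queries.
\end{lemma}
\begin{proof}
Choose uniformly random disjoint sets $P,Z\subseteq[n]$ with $|P|=s$ and $|Z|=k-s$. Let $f(x)=0$ if $x$ is all ones on $P$ and all zeros on $Z$, and let $f(x)=1$ otherwise. Then $C(f)\le k$ and $R(f)=P$. Let $\xstar=1^n$ and $f_0\equiv1$.

Every certificate at $\xstar$ meets $Z$. A fixed set of size at most $k$ does so with probability at most $k^2/n\le1/10$. For a fixed input $y$ with $|y|=pn$, we have
\[
\Pr[f(y)=0]\le\frac{(pn)^s((1-p)n)^{k-s}}{n(n-1)\cdots(n-k+1)}\le\frac{p^s(1-p)^{k-s}}{1-k^2/(2n)}\le\frac{20}{19\,E(s,k-s)}.
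\]
Lemma~\ref{lem:hide} gives $q\ge\left(\frac23-\frac1{10}\right)\frac{19}{20}E(s,k-s)\ge\frac12E(s,k-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to prove a lower bound for each of the two terms. The bound $\Omega(k\log n)$ is from \cite{BKLT22}, and we recall the reason. The AND of a hidden set of $k$ bits is monotone, and this set is its only size-$k$ certificate at $1^n$. With its coins fixed, a $q$-query algorithm has at most $2^q$ possible outputs. Hence $2^q\ge\frac23\binom nk\ge\frac23n^{k/2}$. This settles $r=0$.

For $1\le r\le k/2$, Lemma~\ref{lem:needle} with $s=r$ gives $\frac12B(k,r)$. For $k/2<r\le k$, we use $s=\lfloor k/2\rfloor$ and the bound $E(s,k-s)\ge4^s\ge2^{k-1}$.

For $r>k$, let $t=\min\{\lfloor r/2\rfloor-2,\,k-4\}\ge1$. Then $|R(f_P)|\le2t+4\le r$ and $4^t\ge B(k,r)/256$. Since $\binom{2t}t\ge4^t/(2\sqrt t)$, Lemmas~\ref{lem:cfp} and~\ref{lem:middle} give $\Omega(B(k,r)/\sqrt k)$.
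\end{proof}

\begin{remark}
For $r\ge1$, our algorithm uses randomness and knows $k$, unlike that of \cite{GM22}. Both features are needed already for $r=1$.

Without $k$, an algorithm that must output a size-$C(f)$ certificate at $1^n$ has to distinguish $f\equiv1$ from a function that vanishes only at one hidden input of weight $1$. This takes $\Omega(n)$ queries.

Next, let $k\ge3$, and run a deterministic algorithm on $f\equiv1$ and $\xstar=1^n$, obtaining an output $S$. For each $i\notin S$, consider the set of queries whose $i$th bit is $1$. None of these sets lies in the union of $k-1$ others, since otherwise the algorithm would fail on a function from the proof of Lemma~\ref{lem:needle} with $s=1$. If no member of a family of $M$ sets lies in the union of $k-1$ others, and $M$ is large enough in terms of $k$, then the ground set has size $\Omega(k^2\log M/\log k)$ \cite{DR82,Fur96}. So for large $n$, deterministic algorithms need $\Omega(k^2\log n/\log k)$ queries.
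\end{remark}

\subsection{The Factor Two for Real-Valued Monotone Functions}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
An input consists of $x\in\B^{k-1}$ and $z\in\B^{k-d}$. For $P\subseteq[k-1]$ with $|P|=d$, define
\[
G_P(x,z)\coloneqq\ind{|x|\ge k-d\text{ or }P\subseteq S_x}+\ind{x\text{ is all ones and }z\text{ is not all zeros}}.
\]
This function is monotone. Let $\xstar$ have $x$ all ones and $z$ all zeros, so that $G_P(\xstar)=1$.

We first check that $C(G_P)\le k$. The value $0$ is certified by $d$ zeros of $x$ together with a zero in $P$. The value $2$ is certified by all of $x$ and a one of $z$. The value $1$ at an input where $x$ has a zero is certified by that zero together with either $P$ or $k-d$ ones of $x$. The only remaining input is $\xstar$, which is certified by $P$ and all of $z$. Each of these sets has size at most $k$.

All $k-d$ coordinates of $z$ are sensitive at $\xstar$. So a certificate of size less than $2k-2d$ meets the first block in a set $X$ with $|X|<k-d$. Since $G_P(x_X,0)$ must equal $1$, we have $P\subseteq X$.

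Now choose $P$ uniformly at random, and let $f_0$ be obtained by deleting the alternative ``$P\subseteq S_x$''. Then $G_P$ differs from $f_0$ only where $|x|<k-d$ and $P\subseteq S_x$. A fixed set of size less than $k-d$ contains $P$ with probability at most
\[
\left(\frac{k-d-1}{k-1}\right)^{d}\le e^{-d^2/k}.
\]
Lemma~\ref{lem:hide} with $\alpha=\beta=e^{-d^2/k}$ completes the proof.
\end{proof}

\end{document}
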